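# A basis of residues and the compactly supported cohomology of buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Dymara, Januszkiewicz, Meier and Okun computed the compactly supported cohomology of the standard realization of every locally finite building. Their proof uses a specially constructed CAT(0) metric, Morse theory, and a connectivity theorem for punctured spherical buildings. We give a short combinatorial proof that uses none of these. We construct a triangular basis for the finitely supported functions on chambers, consisting of characteristic functions of spherical residues. In this basis the cochain complex splits into the required summands.

## 1. Introduction

Let $(W,S)$ be a Coxeter system, with $S$ finite as in [DDJMO]. A subset $T\subseteq S$ is *spherical* if $W_T=\langle T\rangle$ is finite, and $\mathcal S$ is the poset of spherical subsets. Let $\Phi$ be a building of type $(W,S)$, regarded as a set of chambers with Weyl distance $\delta:\Phi\times\Phi\to W$. The *$T$-residue* of a chamber $x$ is $\{y:\delta(x,y)\in W_T\}$, and an $\{s\}$-residue is an *$s$-panel*. We assume only that $\Phi$ has finite thickness, meaning that every panel is finite. Then every residue of spherical type is finite.

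Let $K$ be the geometric realization of $\mathcal S$. Let $K_s$ be the subcomplex spanned by the vertices $T\ni s$, and put $K^U=\bigcup_{s\in U}K_s$. The *standard realization* of $\Phi$ is
$$\mathcal U(\Phi,K)=(\Phi\times K)/\!\sim,$$
where $(x,p)\sim(y,p)$ if $x$ and $y$ lie in the same residue of type $S(p)=\{s:p\in K_s\}$.

Let $A$ be the group of finitely supported functions $\Phi\to\mathbb Z$. Let $A^T$ be the subgroup of those that are constant on each $T$-residue, and put $A^{>T}=\sum_{U\supsetneq T}A^U$. The following statement comprises the Main Theorem and the Decomposition Theorem of [DDJMO].

**Theorem A.** *For each $T\in\mathcal S$, the subgroup $A^{>T}$ is a direct summand of $A^T$. For any choice of complements $\hat A^T$, the groups $\hat A^T$ are free abelian, $A^T=\bigoplus_{U\in\mathcal S,\,U\supseteq T}\hat A^U$, and*
$$H_c^*(\mathcal U(\Phi,K))\;\cong\;\bigoplus_{T\in\mathcal S}H^*(K,K^{S-T})\otimes\hat A^T .$$

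### Previous work

Borel and Serre [BS] computed the compactly supported cohomology of Bruhat–Tits buildings, and Davis [D] treated the case $\Phi=W$. Davis, Dymara, Januszkiewicz and Okun [DDJO] proved Theorem A for $\Phi=W$ and for right-angled buildings, by finding a basis of $A$ adapted to all the $A^T$ at once. A general formula was claimed in [DM], but the proof contained an error.

The only complete proof of the general case that I know is the one in [DDJMO]. Its authors remark that finding an explicit adapted basis in general "seems problematic", and they proceed as follows.

1. They construct a CAT(0) metric on a second realization of $\Phi$, with noncompact chambers, and on relative versions of it. This uses Moussong's lemma.
2. They invoke the theorem of Dymara–Osajda [DO] and Schulz [Sch] that the complement of an open $\pi/2$-ball in a spherical building has reduced cohomology only in the top degree.
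3. They apply the Morse theory of Brady–McCammond–Meier [BMM] to show that these realizations have compactly supported cohomology only in the top degree.
4. They deduce the decomposition of $A^T$ by inductions with exact sequences over the faces of a simplex.

### What is new

We construct an adapted basis for every building of finite thickness. This replaces all four steps.

**Theorem B.** *There is a map $J:\Phi\to\mathcal S$ with the following property. Let $b_x$ be the characteristic function of the $J(x)$-residue of $x$. Then, for every $T\subseteq S$, the family $(b_x)_{J(x)\supseteq T}$ is a $\mathbb Z$-basis of $A^T$.*

For $\Phi=W$ one can take $J(w)=\{s:\ell(ws)<\ell(w)\}$, and the basis is triangular with respect to length. This is [DDJO, Lemma 3.1], and the idea goes back to Solomon [So]. That argument fails in a thick building, where a residue has many chambers farthest from a base chamber. We repair it by cutting $\Phi$ into convex subsets of apartments and giving each piece its own base point.

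The pieces come from ordering apartments so that each meets the union of the preceding ones in a union of roots. For spherical buildings this idea appears in work of von Heydebreck [vH, Lemma 3.5] and is used in [Sch]. Lemma 1 is a version for buildings of any type, and we prove it directly. The passage from an adapted basis to cohomology follows [DDJO] and is also given in full.

## 2. Standard facts

We use five textbook facts about Coxeter groups and buildings.

Give $W$ the word metric $d(u,v)=\ell(u^{-1}v)$, and put
$$[u,v]=\{a\in W:d(u,a)+d(a,v)=d(u,v)\}.$$
A subset of $W$ is *convex* if it contains $[u,v]$ whenever it contains $u$ and $v$. For $s\in S$, the numbers $d(u,a)$ and $d(us,a)$ differ by exactly one. A *root* is a set of the form $\{a\in W:d(u,a)<d(us,a)\}$, with $u\in W$ and $s\in S$. A map $\sigma$ from a subset of $W$ to $\Phi$ is an *isometry* if $\delta(\sigma(u),\sigma(v))=u^{-1}v$ for all $u,v$ in its domain.

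**(W1)** Roots are convex, and the complement of a root is a root. Exactly $d(u,v)$ roots contain $u$ but not $v$. [AB, §§3.4–3.6; R, Chapter 2]

**(W2)** For $c,w\in W$, the set $J=\{s\in S:d(c,ws)<d(c,w)\}$ is spherical, and $wW_J\subseteq[c,w]$. [AB, Proposition 2.17, applied to $w^{-1}c$]

**(B1)** We have $\delta(y,x)=\delta(x,y)^{-1}$. If $\delta(z,x)=s\in S$ and $\ell(s\,\delta(x,y))>\ell(\delta(x,y))$, then $\delta(z,y)=s\,\delta(x,y)$. [AB, §5.1]

**(B2)** If $o$ is a chamber and $R$ is a $T$-residue, then $\delta(o,R)$ is a coset $wW_T$. This coset has a unique shortest element $m$, and exactly one chamber $y\in R$ satisfies $\delta(o,y)=m$. [AB, §5.3]

**(B3)** Every isometry from a subset of $W$ to $\Phi$ extends to an isometry $W\to\Phi$. [AB, Theorem 5.73; R, Theorem 3.6]

## 3. Cutting the building into convex pieces

Fix a chamber $o$ and put $\rho(x)=\delta(o,x)$. The fibres of $\rho:\Phi\to W$ are finite, because each chamber has finitely many neighbours.

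A *section* is an isometry $\sigma:W\to\Phi$ with $\sigma(1)=o$. Thus sections parametrize the apartments containing $o$, and they satisfy $\rho(\sigma(w))=w$. A section *passes through* $x$ if $\sigma(\rho(x))=x$. By (B3), some section passes through any given chamber.

List the elements of $W$ as $w_0=1,w_1,w_2,\dots$ in order of nondecreasing length, and choose a total order on each fibre of $\rho$. Order the sections lexicographically: $\tau>\sigma$ if $\tau(w_i)>\sigma(w_i)$ at the first $w_i$ where they differ.

For each chamber $x$ there is a **greatest section $\sigma_x$ through $x$**. To construct it, choose its values at $w_0,w_1,\dots$ in turn, each as large as possible subject to the condition that some section through $x$ takes all the values chosen so far. The resulting map agrees on each finite subset of $W$ with a section through $x$. Hence it is itself a section through $x$, and by construction none is greater.

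For a section $\sigma$, put
$$P_\sigma=\{w\in W:\text{ no section }\tau>\sigma\text{ has }\tau(w)=\sigma(w)\}.$$
Then $\sigma(P_\sigma)=\{x:\sigma_x=\sigma\}$, so the nonempty sets $\sigma(P_\sigma)$ partition $\Phi$.

**Lemma 1.** *Each $P_\sigma$ is convex.*

*Proof.* We show that each $w\notin P_\sigma$ lies in a root disjoint from $P_\sigma$. By (W1), $P_\sigma$ is then an intersection of convex sets.

Choose a section $\tau>\sigma$ with $\tau(w)=\sigma(w)$. Let $v$ be the first element of the list at which $\tau$ and $\sigma$ differ, and put $z=\tau(v)$, so that $z>\sigma(v)$. Since $v\ne1$, we can write $v=us$ with $s\in S$ and $\ell(u)<\ell(v)$. Then $\tau(u)=\sigma(u)$, so $z$, $\sigma(u)$ and $\sigma(v)$ are three distinct chambers of one $s$-panel.

Let $\alpha$ be the root $\{a:d(u,a)<d(v,a)\}$. For $a\in W$, apply (B1) with $y=\sigma(a)$, taking $x=\sigma(u)$ if $a\in\alpha$ and $x=\sigma(v)$ otherwise. This gives
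$$\delta(z,\sigma(a))=\begin{cases}v^{-1}a&\text{if }a\in\alpha,\\ u^{-1}a&\text{if }a\notin\alpha.\end{cases}\tag{1}$$

If $\sigma(a)=\tau(a)$, then $\delta(z,\sigma(a))=\delta(\tau(v),\tau(a))=v^{-1}a$, so $a\in\alpha$ by (1). Hence $\alpha$ contains $w$ and every element listed before $v$, including $1$.

By the first case of (1), the map on $\alpha\cup\{v\}$ that equals $\sigma$ on $\alpha$ and sends $v$ to $z$ is an isometry. By (B3) it extends to a section $\sigma'$. This section agrees with $\sigma$ before $v$ and is larger at $v$, so $\sigma'>\sigma$. Since $\sigma'=\sigma$ on $\alpha$, the root $\alpha$ is disjoint from $P_\sigma$. ∎

## 4. The basis

We first choose a base point in each piece. The choice is made so that the elimination in the proof of Theorem B stays inside a finite set.

The group $W$ is a union of finite convex sets $F_0\subseteq F_1\subseteq\cdots$. Indeed, number the roots containing $1$ as $\alpha_1,\alpha_2,\dots$, and put
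$$F_n=\{w\in W: w\in\alpha_i\text{ for all }i>n\}.$$
By (W1), $F_n$ is convex, and each $w$ lies outside only finitely many $\alpha_i$, so the $F_n$ cover $W$. Two distinct elements of $F_n$ are separated by one of $\alpha_1,\dots,\alpha_n$, so $|F_n|\le2^n$. The sets $\Phi_n=\rho^{-1}(F_n)$ are therefore finite and exhaust $\Phi$.

For each nonempty $P_\sigma$, choose $c_\sigma\in P_\sigma\cap F_n$ with $n$ as small as possible. Then
$$\text{every }F_n\text{ that meets }P_\sigma\text{ contains }c_\sigma.\tag{2}$$

For a chamber $x$, write $\sigma=\sigma_x$, $w=\rho(x)$ and $c=c_\sigma$, so that $c,w\in P_\sigma$. Define
$$r(x)=d(c,w),\qquad J(x)=\{s\in S:d(c,ws)<d(c,w)\}.$$
Let $R_x$ be the $J(x)$-residue of $x$, and let $b_x$ be its characteristic function. By (W2), $J(x)$ is spherical, so $R_x$ is finite.

Finally, define a total order $\prec$ on $\Phi$ by comparing first $\sigma_x$, then $r(x)$, and breaking the remaining ties by any fixed total order.

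**Lemma 2.** *Let $x$ be a chamber.*

(a) *If $x\in\Phi_n$, then $R_x\subseteq\Phi_n$.*

(b) *The chamber $x$ is the $\prec$-greatest element of $R_x$.*

(c) *If $x$ is the $\prec$-greatest element of its $s$-panel, then $s\in J(x)$.*

*Proof.* Let $\sigma,w,c$ be as above, and put $J=J(x)$. By (B2), (W2) and Lemma 1,
$$\rho(R_x)=wW_J\subseteq[c,w]\subseteq P_\sigma.\tag{3}$$

(a) If $w\in F_n$, then $c\in F_n$ by (2), and so $[c,w]\subseteq F_n$. Now apply (3).

(b) Let $y\in R_x$ with $y\neq x$, and let $m$ be the shortest element of $wW_J$. The chamber $\sigma_y(m)$ lies in $R_x$, because $\delta(y,\sigma_y(m))=\rho(y)^{-1}m\in W_J$. Likewise $\sigma(m)\in R_x$. So $\sigma_y(m)=\sigma(m)$ by (B2). Since $m\in P_\sigma$ by (3), it follows that $\sigma_y\le\sigma$.

If $\sigma_y<\sigma$, then $y\prec x$. If $\sigma_y=\sigma$, then $y=\sigma(\rho(y))$, so $\rho(y)\ne w$. Since $\rho(y)\in[c,w]$, we get $r(y)<r(x)$, and again $y\prec x$.

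(c) Suppose $s\notin J$. The chamber $y=\sigma(ws)$ lies in the $s$-panel of $x$. Since $\sigma$ passes through $y$, we have $\sigma_y\ge\sigma$. If equality holds, then $r(y)=d(c,ws)>r(x)$. In either case $x\prec y$. ∎

*Proof of Theorem B.* If $J(x)\supseteq T$, then $R_x$ is a finite union of $T$-residues, so $b_x\in A^T$.

The $b_x$ are linearly independent. Given a nontrivial finite combination $\sum\lambda_yb_y$, let $x$ be the $\prec$-greatest chamber with $\lambda_x\neq0$. By (b), the combination takes the value $\lambda_x$ at $x$.

To prove spanning, let $0\ne f\in A^T$, and choose $n$ such that $f$ is supported in $\Phi_n$. Let $x$ be the $\prec$-greatest chamber in the support of $f$. For each $s\in T$, the whole $s$-panel of $x$ lies in this support, so $T\subseteq J(x)$ by (c). Hence $f-f(x)b_x\in A^T$. By (a) and (b), this function is supported in $\{y\in\Phi_n:y\prec x\}$. Since $\Phi_n$ is finite, repeating the step reduces $f$ to zero. ∎

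## 5. Proof of Theorem A

**The decomposition.** Let $B^T$ be the span of the $b_x$ with $J(x)=T$. It is free abelian, and it is zero unless $T\in\mathcal S$. By Theorem B,
$$A^T=\bigoplus_{U\supseteq T}B^U,\qquad A^{>T}=\bigoplus_{U\supsetneq T}B^U.\tag{4}$$
So $B^T$ is a complement to $A^{>T}$ in $A^T$, and every complement $\hat A^T$ is isomorphic to it.

The direct sum decomposition also holds for arbitrary complements. Let $\theta:A\to A$ be the homomorphism that projects each $B^U$ onto $\hat A^U$ along $A^{>U}$. Since $(\theta-1)B^U\subseteq A^{>U}$, the map $\theta-1$ is nilpotent and preserves each $A^T$. So $\theta$ restricts to an automorphism of $A^T$. Applying it to (4) gives $A^T=\bigoplus_{U\in\mathcal S,\,U\supseteq T}\hat A^U$.

**The cohomology.** Orient the simplices of $K$. For a simplex $e$, let $e^*\in C^*(K)$ be the dual cochain, and put $S(e)=\{s:e\subseteq K_s\}$. This set is the smallest vertex of $e$, so it is spherical.

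The cells of $\mathcal U(\Phi,K)$ are the images $x\cdot e$ of the sets $\{x\}\times e$. We have $x\cdot e=y\cdot e$ exactly when $x$ and $y$ lie in the same $S(e)$-residue. These residues are finite, so the complex is locally finite and $H^*_c$ is computed by finitely supported cellular cochains.

Send such a cochain $\varphi$ to $\sum_e e^*\otimes\varphi_e$, where $\varphi_e(x)=\varphi(x\cdot e)$. Since $\partial(x\cdot e)=x\cdot\partial e$, this identifies the finitely supported cochains with the subcomplex
$$\mathcal C=\bigoplus_e e^*\otimes A^{S(e)}\ \subseteq\ C^*(K)\otimes A .$$
Now $S(e)\subseteq T$ if and only if $e\not\subseteq K^{S-T}$. Substituting (4) therefore gives
$$\mathcal C=\bigoplus_{T\in\mathcal S}\ \bigoplus_{e:\,S(e)\subseteq T}e^*\otimes B^T=\bigoplus_{T\in\mathcal S}C^*(K,K^{S-T})\otimes B^T.\tag{5}$$
The right side is a direct sum of subcomplexes. Since $B^T\cong\hat A^T$ is free abelian, taking cohomology proves Theorem A. ∎

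## 6. Two supplements

The same splitting gives the two extensions of the main theorem in [DDJMO, §§8–9].

**The module structure.** Let $G$ be a group of type-preserving automorphisms of $\Phi$. Put $A_p=\sum_{|T|\ge p}A^T$ and $\mathcal C_p=\mathcal C\cap(C^*(K)\otimes A_p)$. The subcomplex $\mathcal C_p$ is $G$-invariant, and it is the sum of the terms of (5) with $|T|\ge p$. So the groups $H^*(\mathcal C_p)$ inject into $H_c^*(\mathcal U(\Phi,K))$ and filter it by $G$-submodules.

The inclusions induce a $G$-equivariant chain map
$$\bigoplus_{T\in\mathcal S,\ |T|=p}C^*(K,K^{S-T})\otimes(A^T/A^{>T})\longrightarrow\mathcal C_p/\mathcal C_{p+1},$$
which is bijective by (4) and (5). Hence the $p$-th graded piece of the filtration is the $G$-module
$$\bigoplus_{T\in\mathcal S,\ |T|=p}H^*(K,K^{S-T})\otimes(A^T/A^{>T}).$$

**Other model chambers.** Replace $K$ by a finite CW complex $X$ with subcomplexes $(X_s)_{s\in S}$, and put $X^f=\{p\in X:S(p)\in\mathcal S\}$. The locally compact space $\mathcal U(\Phi,X^f)$ is the union of the open cells $x\cdot e$ with $S(e)$ spherical. Filtering it by dimension shows that its compactly supported cohomology is computed by the finitely supported cochains on these cells.

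Pulling back along the proper map $\Phi\times X^f\to\mathcal U(\Phi,X^f)$ identifies this cochain complex with $\bigoplus_e e^*\otimes A^{S(e)}\subseteq C^*(X)\otimes A$. The sum may be taken over all cells of $X$, because $A^T=0$ for nonspherical $T$. So (5) holds with $X$ in place of $K$, and
$$H_c^*(\mathcal U(\Phi,X^f))\cong\bigoplus_{T\in\mathcal S}H^*(X,X^{S-T})\otimes\hat A^T.$$

In particular, let $W$ be infinite, and let $X$ be a simplex whose codimension-one faces are the $X_s$. Then $X^{S-T}$ is contractible for every nonempty $T\in\mathcal S$, so only $T=\emptyset$ contributes. The cohomology is therefore free abelian and concentrated in degree $|S|-1$. Thus the vanishing theorem on which the proof in [DDJMO] rests is itself a consequence of Theorem B.
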